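\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\begin{document}

\title{Bethe-Ansatz at arbitrary momentum and Landau bandwidths\\
for the Hofstadter problem on the hexagonal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain algebraic Bethe-Ansatz equations for the Hofstadter spectrum on the
hexagonal lattice at arbitrary momentum, hopping amplitudes and rational flux,
and we prove their completeness. They lead to a closed formula for the Dirac
velocity. For equal hoppings, the width of the central band is found to be the
inverse of the Kashaev invariant of the figure-eight knot, up to a power of the
denominator of the flux. We then prove the leading-order formulas conjectured by
Hatsuda for the widths of the Landau bands near the Dirac point.
\end{abstract}

A perpendicular magnetic field quantizes the motion of planar electrons into
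Landau levels, and this quantization underlies the quantum Hall effect. On the
hexagonal lattice, which is realized in graphene, the levels close to zero energy
are those of massless Dirac particles \cite{mcclure}. The lattice broadens them
into bands, whose number and widths depend on the arithmetic of the flux
\cite{hof,rammal}.

The link between this problem and integrable systems was found by Wiegmann and
Zabrodin, for special momenta on the square lattice \cite{wie}. Faddeev and
Kashaev treated all momenta on the square and triangular lattices, with Bethe
roots lying on a curve of high genus \cite{fad}. The case where this curve becomes
rational was analysed further by Lin and Roan \cite{lin}. Piguet, Wang and Gruber
carried the equations of Faddeev and Kashaev over to the hexagonal lattice by a
duality, and made them explicit at one point, for a flux $2\pi M/N$ with $N$ odd
\cite{pwg}. Later, Kohmoto and Sedrakyan covered all momenta by five nested sets
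of $N$ unknowns, which enter through theta functions \cite{koh}. Eliashvili,
Japaridze and Tsitsishvili found algebraic equations for equal hoppings, odd $N$
and special momenta \cite{eli}. The bandwidths have been approached by other
means. Hatsuda conjectured their weak field asymptotics from numerical data
\cite{hat}, and Hatsuda and Sugimoto related them to a Calabi-Yau geometry
\cite{hs}.

In this paper, we show that a single set of $N$ algebraic equations,
Eq.~(\ref{bethe}), describes the spectrum throughout the Brillouin zone, for any
hoppings and either parity of $N$. The momentum enters only through one constant
term. The idea of adding an inhomogeneous term to Baxter's equation comes from the
off-diagonal Bethe-Ansatz, which Xu {\it et al.} have applied to the cyclic
$\tau_2$ model \cite{xu}; our derivation is direct and does not use their results.
We then extract from the Bethe polynomial the Dirac velocity and the size of the
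central band at every rational flux, Eqs.~(\ref{velocity}) and (\ref{knot}), and
the dispersion of the Landau bands in a weak field, Eqs.~(\ref{zero}) and
(\ref{excited}).

We consider non interacting electrons with nearest neighbour amplitudes $a,b,c>0$
along the three bond directions. After a rotation of the lattice, $c$ is the
smallest of them. The flux per hexagon is $\phi=2\pi M/N$, with $0<M<N$ mutually
prime, and $\omega=e^{i\phi}$. We take $N\geq3$, the cases $N=1,2$ being
elementary. In the Landau gauge, the hopping from one sublattice to the other acts
on Bloch functions $\psi_{n+N}=\psi_n$ as
\begin{equation}
(D\psi)_n=(a+bw_n)\psi_n+c\eta\,\psi_{n+1},\qquad w_n=\zeta\omega^n,
\end{equation}
where $\zeta=e^{ik_1}$ and $\eta=e^{ik_2}$ are the Bloch phases. The energies are
$E=\pm\sqrt\lambda$, where $\lambda$ runs over the eigenvalues
$\lambda_0\leq\dots\leq\lambda_{N-1}$ of $D^\dagger D$. Up to a constant, this
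matrix is the dual Hamiltonian on the triangular lattice of Ref.~\cite{pwg}. We
define
\begin{equation}
\rho(\vec k)=|\det D|^2=\left|a^N-(-b\zeta)^N-(-c\eta)^N\right|^2 .
\label{rho}
\end{equation}
The Dirac points are the zeros of $\rho$. They exist when $a^N,b^N,c^N$ satisfy
the triangle inequalities.

Let us put $B(z)=(a+bz)(a+b/z)$ and introduce the difference operator
\begin{equation}
(Lf)(z)=B(z)\,[f(z)-f(\omega z)]+c^2\,[f(z)-f(z/\omega)].
\end{equation}
On functions of the $N$ points $w_n$ it is a cyclic tridiagonal matrix, as is
$D^\dagger D$. The determinant of such a matrix contains two ring terms, equal to
$(-1)^{N-1}$ times the product of all the entries $(n,n+1)$, or of all the entries
$(n+1,n)$. In the other terms, the entry $(n,n+1)$ always comes multiplied by the
entry $(n+1,n)$. For both $L$ and $D^\dagger D$ this product is $c^2B(w_n)$, and
the diagonal entry is $B(w_n)+c^2$. Their characteristic polynomials therefore
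differ by a constant. Since $L$ annihilates $f=1$, we have
$\det(D^\dagger D-\lambda)=\rho+\det(L-\lambda)$.

The last determinant can also be computed in the basis $1,z,\dots,z^{N-1}$, where
\begin{equation}
Lz^n=(1-\omega^n)\,[B(z)-c^2\omega^{-n}]\,z^n .
\label{mono}
\end{equation}
This leads us to the recurrence, for $1\leq n\leq N-1$,
\begin{equation}
u_{n+1}+u_{n-1}=x_nu_n,\qquad
x_n=\frac1{ab}\left(c^2\omega^{-n}-a^2-b^2+\frac{\lambda}{1-\omega^n}\right).
\label{rec}
\end{equation}
We denote by $u$ the solution with $u_0=0$, $u_1=1$, and by $v$ the solution with
$v_N=0$, $v_{N-1}=1$. Their Wronskian is constant:
\begin{equation}
u_{n+1}v_n-u_nv_{n+1}=u_N=v_0 .
\label{wronski}
\end{equation}
For real $\lambda$ one has $x_{N-n}=\bar x_n$, and hence $v_n=\bar u_{N-n}$. By
(\ref{mono}), the column $n=0$ of $L-\lambda$ contains only the diagonal entry
$-\lambda$, and the column $n\geq1$ has the three entries
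$ab(1-\omega^n)(1,-x_n,1)$. Using $\prod_{n=1}^{N-1}(1-\omega^n)=N$, we obtain a
relation of Chambers type \cite{chambers}:
\begin{equation}
\det(D^\dagger D-\lambda)=\rho(\vec k)-P(\lambda),\qquad
P(\lambda)=N(-ab)^{N-1}\lambda\,u_N(\lambda).
\label{chambers}
\end{equation}

We now look for a polynomial $Q(z)=\sum_{n=0}^NQ_nz^n$, with $Q_N=1$, such that
$(\lambda-L)Q$ is a constant multiple of $z$. By (\ref{mono}), the powers
$z^{N+1}$ and $z^{-1}$ are absent. The coefficients of $z^N,\dots,z^2$ vanish if
and only if $ab(1-\omega^n)Q_n=\lambda v_n$ for $1\leq n\leq N-1$. The coefficient
of $z$ is then $\lambda v_0$, and the constant term is $\lambda(Q_0-v_1)$. Thus
\begin{equation}
Q(z)=z^N+v_1+\frac{\lambda}{ab}\sum_{n=1}^{N-1}\frac{v_n\,z^n}{1-\omega^n}
\label{Q}
\end{equation}
is a solution, and it is the only one when $\lambda\neq0$. Comparing with
(\ref{wronski}) and (\ref{chambers}), we arrive at our first result. {\it For
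every $\vec k$, the number $\lambda$ is an eigenvalue of $D^\dagger D$ if and only
if the equation}
\begin{equation}
B(z)Q(\omega z)+c^2Q(z/\omega)-[B(z)+c^2-\lambda]\,Q(z)
=\frac{\rho(\vec k)\,z}{N(-ab)^{N-1}}
\label{baxter}
\end{equation}
{\it has a monic polynomial solution of degree $N$.}

Let us write $Q(z)=\prod_{l=1}^N(z-z_l)$. Evaluating (\ref{baxter}) at a nonzero
root, we find the Bethe-Ansatz equations
\begin{equation}
(a+bz_l)\Big(a+\frac b{z_l}\Big)\prod_{m\neq l}(\omega z_l-z_m)
-c^2\prod_{m\neq l}(z_l-\omega z_m)
=\frac{\rho(\vec k)}{N(\omega-1)(-ab)^{N-1}},
\label{bethe}
\end{equation}
while the value of $Q_{N-1}$ gives the energy:
\begin{equation}
E^2=ab\,(\omega^{-1}-1)\sum_{l=1}^Nz_l .
\label{energy}
\end{equation}
Conversely, suppose that $N$ distinct nonzero numbers satisfy (\ref{bethe}). Then
$Q$ divides the polynomial
$zB(z)Q(\omega z)+c^2zQ(z/\omega)-\rho z^2/[N(-ab)^{N-1}]$. The quotient is
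quadratic, and its leading and constant coefficients both equal $ab$. It is
therefore $z[B(z)+c^2-\lambda]$ for some $\lambda$, and (\ref{baxter}) holds.
Every such solution thus yields a true energy.

At a Dirac point the right hand side of (\ref{bethe}) vanishes, and the equations
take the usual two-term form. There $Q$ also gives the wavefunctions. Indeed, $D$
has a zero mode with $\psi^0_{n+1}=-(a+bw_n)\psi^0_n/(c\eta)$, whose components
are all nonzero, and substitution shows that $D^\dagger D(\psi^0f)=\psi^0Lf$.
Hence $\psi_n=\psi_n^0Q(w_n)$ is an eigenvector. It does not vanish for
$\lambda\neq0$, because $Q_{N-1}\neq0$ excludes $Q=z^N-\zeta^N$.

Before counting the solutions of (\ref{bethe}), we solve the recurrence at
$\lambda=0$, where it makes sense for all $n\geq1$. The formal series
$U(z)=\sum_{n\geq1}u_nz^n$ obeys $B(z)U(z)-c^2U(z/\omega)=ab$, so that
\[
U(z)=ab\sum_{r\geq0}\frac{c^{2r}}{B(z)B(z/\omega)\cdots B(z/\omega^r)}.
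\]
We insert $B(z)=(ab/z)(1+az/b)(1+bz/a)$ and use the expansion
$\prod_{l=0}^r(1-yq^l)^{-1}=\sum_i\qb{i+r}{r}_qy^i$ in Gaussian binomials. The
coefficient of $z^N$ gives
\[
(ab)^{N-1}u_N(0)=\sum_{i+j+r=N-1}(-1)^{i+j}\omega^{-r(r+1)/2}
\qb{i+r}{r}_{\bar\omega}\qb{j+r}{r}_{\bar\omega}a^{2i}b^{2j}c^{2r}.
\]
When $i+j+r=N-1$, the powers $\omega^{-j-1},\dots,\omega^{-j-r}$ are
$\omega^{i+r},\dots,\omega^{i+1}$. The second binomial therefore equals
$(-1)^r\omega^{r(r+1)/2}$ times the complex conjugate of the first, and
\begin{equation}
P'(0)=NS,\qquad
S=\sum_{i+j+r=N-1}a^{2i}b^{2j}c^{2r}
\prod_{l=1}^{r}\frac{\sin^2[(i+l)\phi/2]}{\sin^2(l\phi/2)},
\label{S}
\end{equation}
where $i,j,r$ are nonnegative integers.

Consider next the operator $f\mapsto B(z)f(z)-c^2f(z/\omega)$ on the points $w_n$.
Its determinant is
\[
\prod_nB(w_n)-c^{2N}=a^{2N}+b^{2N}-c^{2N}-(-ab)^N(\zeta^N+\zeta^{-N}).
\]
In the basis of monomials it is cyclic tridiagonal, and its ring terms reproduce
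the part containing $\zeta$. Expanding the remaining terms about the site $n=0$,
we get
\[
2(-ab)^N\,{\rm Re}\,v_1(0)=(a^2+b^2-c^2)S-(a^{2N}+b^{2N}-c^{2N}).
\]
The right hand side is positive. Indeed $a^2S>a^{2N}$, and since $b\geq c$, the
terms $i=0$ of (\ref{S}) give $(b^2-c^2)S\geq b^{2N}-c^{2N}$. Hence, at
$\lambda=0$, the polynomial (\ref{Q}) is $z^N+v_1(0)$ with $v_1(0)\neq0$. The
product of $Q(0)$ and the discriminant of $Q$ is thus a nonzero polynomial in
$\lambda$. Let us exclude the values taken by $P$ at its zeros, the critical
values of $P$, and $\rho=0$. For any other $\rho$, the equation $P(\lambda)=\rho$
has $N$ distinct solutions, and each of them gives a polynomial $Q$ with distinct
nonzero roots.

This proves completeness. {\it For any hoppings and flux, and for all but finitely
many values of $\rho$, Eq.~(\ref{bethe}) has exactly $N$ solutions with distinct
nonzero roots, up to permutations, and (\ref{energy}) gives all the $2N$
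energies.} At the excluded values the spectrum is still given by (\ref{baxter}).

We turn to the central band, $E=\pm\sqrt{\lambda_0(\vec k)}$. For $\rho>0$,
Eqs.~(\ref{chambers}) and (\ref{S}) give $\sum_i1/\lambda_i=NS/\rho$, whence
$\rho/(NS)\leq\lambda_0\leq\rho/S$. If Dirac points exist, the upper bound can be
improved. In that case $P(\lambda)=NS\lambda\prod_i(1-\lambda/\mu_i)$ with real
$\mu_i>0$. By (\ref{chambers}), $P$ increases on $[0,\lambda_0]$, so that
$\mu_i>\lambda_0$ and $\sum_i\lambda_0/(\mu_i-\lambda_0)\leq1$. It follows that
\[
\frac{NS\lambda_0}{\rho}=\prod_i\Big(1+\frac{\lambda_0}{\mu_i-\lambda_0}\Big)\leq e .
\]
Close to a Dirac point one has $\lambda_0\sim\rho/(NS)$. Now let $a=b=c=1$. Then
$\sqrt\rho$ is the zero field dispersion with $\vec k$ replaced by $N\vec k$, up
to a translation, and it ranges over $[0,3]$. The Dirac velocity $v_F$ and the
central band $[-W,W]$ therefore satisfy
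\begin{equation}
\frac{v_F(\phi)}{v_F(0)}=\sqrt{\frac NS},\qquad
\frac3{\sqrt{NS}}\leq W\leq\frac{3\sqrt e}{\sqrt{NS}}.
\label{velocity}
\end{equation}

To find the size of $S$ for equal hoppings, we use the product form of the zero
mode. A similar product was found on the square lattice by Hatsugai, Kohmoto and
Wu \cite{hkw}, and the scaling at the centre of that spectrum is also known to
depend on the continued fraction of the flux \cite{yeo}. By (\ref{chambers}) and
the Cauchy-Binet formula, $NS$ is the sum of the squared moduli of the $N^2$
cofactors of $D$, at any $\vec k$. As $D$ is cyclic bidiagonal, these are the
products $B(w_m)\cdots B(w_{m+l-1})$ with $0\leq m,l\leq N-1$. We choose
$\zeta=-e^{i\pi/(3N)}$, for which $\prod_nB(w_n)=1$. The sequence
$Y_n=B(w_0)\cdots B(w_{n-1})$ is then periodic, and
\[
NS=\sum_{n=1}^NY_n\ \sum_{m=1}^N\frac1{Y_m},\qquad
B(w_n)=4\sin^2\frac{\pi(nM+1/6)}{N}.
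\]
For $1\leq n\leq N-1$, dropping the shift $1/6$ changes $\log B(w_n)$ by
$O(1/d_n)$, where $d_n$ is the distance from $nM$ to the nearest multiple of $N$.
These errors add up to $O(\log N)$. With $(\omega)_n=\prod_{l=1}^n(1-\omega^l)$,
we thus have $Y_{n+1}/Y_1=|(\omega)_n|^2N^{O(1)}$, uniformly in $M$ and in
$0\leq n<N$. Since $|(\omega)_n(\omega)_{N-1-n}|=N$, this gives
\[
NS=J(M/N)^2\,N^{O(1)},\qquad J(M/N)=\sum_{n=0}^{N-1}|(\omega)_n|^2 .
\]

The function $J$, which has period one and equals $1$ at the integers, is the
Kashaev invariant of the figure-eight knot \cite{kashaev}. Aistleitner and Borda
have proved that
\[
\log J(x)-\log J(1/x)=\frac{V}{2\pi x}+O(1+|\log x|)
\]
for all rational $x\in(0,1)$, with a universal constant \cite{ab}. Here
$V=4\pi\int_0^{5/6}\log(2\sin\pi x)\,dx\approx2.0299$ is the hyperbolic volume of
the knot complement. We apply this estimate along Euclid's algorithm for the
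continued fraction $M/N=[0;p_1,\dots,p_s]$. There are $O(\log N)$ steps, the
successive values of $1/x$ are $p_i+O(1)$, and their product is $N$. Together with
(\ref{velocity}), this yields, {\it uniformly over all rational fluxes,}
\begin{equation}
W=\frac{N^{O(1)}}{J(M/N)},\qquad
\log W=-\frac{V}{2\pi}\,(p_1+\dots+p_s)+O(\log N).
\label{knot}
\end{equation}

In the special case of a weak field, $\phi=2\pi/N$ with $N\to\infty$, the
recurrence (\ref{rec}) also gives the prefactors. Suppose that $a,b,c$ are the
sides of a triangle of area $\Delta>0$, and let $\gamma$ be the angle opposite to
$c$, so that $4\Delta=2ab\sin\gamma$. We set
\begin{equation}
\lambda=4\Delta\phi\,\nu,\qquad X=\frac{(4\Delta)^3}{(abc)^2\phi},\qquad
\kappa=\int_0^{2\pi}\frac{d\theta}{2\pi}\log\max\big(|a+be^{i\theta}|,c\big).
\end{equation}
Since $|a+be^{i\theta}|-c$ changes sign, $e^\kappa$ is strictly larger than $a$,
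$b$ and $c$. Hence $\rho\,e^{-2N\kappa}$ is exponentially small, uniformly in
$\vec k$. The coefficients of (\ref{rec}) are $x_n=x(n\phi)+\epsilon_n$, with
\[
x(\theta)=\frac{c^2e^{-i\theta}-a^2-b^2}{ab},\qquad
\epsilon_n=\frac{2\nu\phi\sin\gamma}{1-e^{in\phi}}
=\nu\phi\sin\gamma\,\Big(1+i\cot\frac{n\phi}2\Big).
\]
For $0<\theta<2\pi$ the point $x(\theta)$ lies outside $[-2,2]$, and we denote by
$\xi(\theta)$ the root of $\xi+1/\xi=x(\theta)$ with $|\xi|>1$. As
$x(0)=-2\cos\gamma\neq\pm2$, this function is smooth on $[0,2\pi]$. Its end values
are $\xi_*=-e^{i\gamma}$ and $\bar\xi_*$, and $\xi(\pi)<-1$.

Let us first fix a real $\nu<0$. The imaginary parts of $x(n\phi)$ and
$\epsilon_n$ then have the same sign, so the segment from $x(n\phi)$ to $x_n$
avoids $[-2,2]$. Let $\xi_n$ be the root of $\xi+1/\xi=x_n$ with $|\xi_n|>1$, and
put $\Pi_n=\xi_1\cdots\xi_{n-1}$. In terms of $\alpha_n=u_n-u_{n-1}/\xi_n$ and
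$\beta_n=u_n-\xi_nu_{n-1}$, the recurrence reads
\begin{equation}
\begin{aligned}
\alpha_{n+1}&=\xi_n\alpha_n+(\xi_n^{-1}-\xi_{n+1}^{-1})\,u_n,\\
\beta_{n+1}&=\xi_n^{-1}\beta_n+(\xi_n-\xi_{n+1})\,u_n,
\end{aligned}
\qquad
u_n=\frac{\xi_n\alpha_n-\xi_n^{-1}\beta_n}{\xi_n-\xi_n^{-1}}.
\label{system}
\end{equation}
Take a large integer $K$, which will tend to infinity after $N$. For
$K\leq n\leq N/2+2$, the numbers $\xi_n$ stay away from $\pm1$, and
$\xi_{n+1}-\xi_n=O(\tau_n)$ with $\tau_n=1/N+1/n^2$. The sum of the $\tau_n$ is
bounded, so Gronwall's inequality bounds $\alpha_n/\Pi_n$ and $\beta_n/\Pi_n$
uniformly. For any $\delta>0$, $|\xi_n|$ stays away from $1$ when
$n\geq\delta N/2$. The second equation of (\ref{system}) then shows that
$\beta_n/\Pi_n\to0$ uniformly for $\delta N\leq n\leq N/2+2$. The first equation
shows that
\[
I_n=\frac{\alpha_n^2}{\Pi_n^2\,(1-\xi_n^{-2})}
\quad\mbox{satisfies}\quad
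I_{n+1}-I_n=O\big(\tau_n|\beta_n/\Pi_n|+\tau_n^2\big).
\]
Summing up to $h=\lfloor N/2\rfloor$, and using that $\delta$ is arbitrary, we get
$I_h=I_K+O(1/K)+o(1)$. In the middle of the chain $\beta_n$ is negligible and
$\xi_n$ tends to the real number $\xi(\pi)$. By (\ref{wronski}),
\begin{equation}
u_N=u_{h+1}\bar u_{N-h}-u_h\bar u_{N-h-1}.
\label{middle}
\end{equation}
Since $\Pi_{h+1}\bar\Pi_{N-h}=\Pi_N$, this equals $\Pi_N[\,|I_h|+o(1)]$, and
therefore
\begin{equation}
|u_N|=\big[\,|I_K|+O(1/K)+o(1)\big]\,|\Pi_K|^2\prod_{n=K}^{N-K}|\xi_n| .
\label{split}
\end{equation}

The factors $I_K$ and $\Pi_K$ are governed by the limit $N\to\infty$ at fixed $n$,
in which $x_n\to\xi_*+\xi_*^{-1}-\nu(\xi_*-\xi_*^{-1})/n$. The limiting recurrence
is solved by
\[
\sum_{n\geq1}u_nz^{n-1}=(1-\xi_*z)^{\nu-1}(1-z/\xi_*)^{-\nu-1}.
\]
This follows because $f=\sum_nu_nz^n/n-1/[\nu(\xi_*-\xi_*^{-1})]$ obeys
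$(1-\xi_*z)(1-z/\xi_*)f'=-\nu(\xi_*-\xi_*^{-1})f$. For $\nu<0$ the singularity at
$z=1/\xi_*$ dominates, and Darboux's method gives
\[
u_K\sim\frac{\xi_*^{K-1}K^{-\nu}(1-\xi_*^{-2})^{-\nu-1}}{\Gamma(1-\nu)} .
\]
Hence, for large $K$,
\begin{equation}
\lim_{N\to\infty}|I_K|\,|\Pi_K|^2\sim
\frac{(2K\sin\gamma)^{-2\nu}}{2\sin\gamma\ \Gamma(1-\nu)^2}.
\label{ends}
\end{equation}
In the same limit $\xi_n=\xi_*[1-\nu/n+O(n^{-2})]$, so $|\Pi_K|$ is of order
$K^{-\nu}$. Thus $I_K$ stays away from zero, and the errors in (\ref{split}) are
relative errors.

For the last factor of (\ref{split}) we write
\[
\log|\xi_n|=\log|\xi(n\phi)|
+{\rm Re}\,\frac{\epsilon_n}{\xi(n\phi)-\xi(n\phi)^{-1}}+O(|\epsilon_n|^2).
\]
The remainders add up to $O(1/K)$. The function $\log|\xi(\theta)|$ vanishes at
both ends, so by the trapezoidal rule the first terms add up to $N$ times its mean
value, plus $o(1)$. By Jensen's formula, $\log|ab\,\xi(\theta)|$ is the mean of
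$\log|c^2e^{-i\theta}-B(z)|$ over $|z|=1$. Averaging over $\theta$ first, we see
that the mean of $\log|\xi|$ is $2\kappa-\log ab$. For the second terms we use
$\xi'/\xi=x'/(\xi-\xi^{-1})$ and
$(\xi-\xi_*)(\xi-\bar\xi_*)=\xi\,[x(\theta)-x(0)]$, which give
\[
{\rm Re}\,\frac{2\sin\gamma}{(1-e^{i\theta})(\xi-\xi^{-1})}=-G'(\theta),\qquad
G=\log\left|\frac{\xi-\xi_*}{\xi-\bar\xi_*}\right| .
\]
One has $G(2\pi-\theta)=-G(\theta)$, and $G''=O(\theta^{-2})$ on $(0,\pi]$. The
second terms therefore add up to $2\nu G(K\phi)+O(1/K)$. Finally,
$|\xi'(0)|=c^2/(4\Delta)$ gives $e^{G(K\phi)}\sim2K\sin\gamma/X$. Altogether,
\[
\prod_{n=K}^{N-K}|\xi_n|=\frac{e^{2N\kappa}}{(ab)^N}
\Big(\frac{2K\sin\gamma}{X}\Big)^{2\nu}\,[1+O(1/K)+o(1)].
\]
We insert this and (\ref{ends}) into (\ref{split}), and let $K\to\infty$. By
(\ref{chambers}), $P$ is negative for $\lambda<0$, and we obtain the scaling law
\begin{equation}
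\lim_{N\to\infty}e^{-2N\kappa}X^{2\nu}\,P(4\Delta\phi\,\nu)
=\frac{2\pi\nu}{\Gamma(1-\nu)^2}.
\label{scaling}
\end{equation}

So far $\nu$ was negative. To remove this restriction, let $F_N(\nu)$ be the
function under the limit, with $P$ replaced by $P-\rho(\vec k)$ for some $\vec k$.
The change is exponentially small on bounded sets, and the zeros $\nu_i$ of $F_N$
are real and nonnegative. Hence $g=\log|F_N|$ is concave for $\nu<0$, and its
convergence there bounds $g'(-2)$ and $g'(-1)$. Moreover
$-g''=\sum_i(\nu_i-\nu)^{-2}$ is increasing, so $|g''(-2)|\leq g'(-2)-g'(-1)$ is
bounded as well. The inequality $|(1-y)e^y|\leq e^{|y|^2/2}$, applied to each
linear factor of $P-\rho$, gives for all complex $t$
\[
|F_N(-2+t)|\leq|F_N(-2)|\,
\exp\Big(|g'(-2)|\,|t|+\tfrac12|g''(-2)|\,|t|^2\Big).
\]
By Vitali's theorem, {\it Eq.~(\ref{scaling}) holds uniformly on bounded sets of
complex $\nu$.}

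By Hurwitz's theorem, in a bounded range of $\nu$ the equation $P=\rho(\vec k)$
has one solution near $0$, two near each positive integer, and no other. These are
the Landau levels. The first solution satisfies
$\nu=\rho\,e^{-2N\kappa}X^{2\nu}/[2\pi+o(1)]$. It is thus exponentially small, and
$X^{2\nu}\to1$. For the central band we obtain, uniformly in $\vec k$,
\begin{equation}
E^2=\frac{4\Delta}{N}\,e^{-2N\kappa}\,\rho(\vec k)\,[1+o(1)].
\label{zero}
\end{equation}
If $a>b$, for instance, then $\rho\sim a^{2N}$, and the gap at $E=0$ has the
asymptotic width $4\sqrt{\Delta/N}\,(ae^{-\kappa})^N$. The exponential smallness
of such a gap was found by Esaki {\it et al.} \cite{esaki}.

For the excited levels we assume $a=b$, so that Dirac points exist and $P$ has
only real zeros. We must control the distance between the two zeros near a
positive integer, which (\ref{scaling}) does not resolve. For this purpose, let us
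show that
\begin{equation}
P(4\Delta\phi\,\nu)\geq-o(a^{2N})
\label{lower}
\end{equation}
uniformly for bounded $\nu>0$. Fix $0<\delta<1/4$. For $\delta N\leq n\leq h$ we
have $\epsilon_n=O(1/N)$. The system (\ref{system}) is therefore still valid
there, with $|\xi_n|$ bounded away from $1$ and $\xi_{n+1}-\xi_n=O(1/N)$. For
large $N$, the inequality $|\beta_n|\leq|\alpha_n|$ then passes from $n$ to $n+1$.

Suppose first that it holds at $n=h$. Squaring it gives
$(|\xi_h|^2-|\xi_h|^{-2})|u_{h-1}|\leq2|\xi_h-\xi_h^{-1}|\,|u_h|$. As
$x_h\to x(\pi)<-2$, this implies $|u_{h-1}|\leq|u_h|$, and then
$|u_h|\leq|u_{h+1}|$ by (\ref{rec}). Eq.~(\ref{middle}) now gives
$u_N=|u_{h+1}|^2-|u_h|^2\geq0$ for odd $N$, and
$u_N=x_h|u_h|^2-2\,{\rm Re}(u_{h-1}\bar u_h)\leq0$ for even $N$. In both cases
$P\geq0$.

Otherwise $|\beta_n|>|\alpha_n|$ on the whole range, and so
$|\beta_{n+1}|\leq[\,|\xi_n|^{-1}+O(1/N)]\,|\beta_n|$. The $x_n$ being bounded,
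the solution grows at most by a factor $C^{\delta N}$ in the first $\delta N$
steps, with $C$ independent of $\delta$. Hence $u_{h-1}$, $u_h$ and $u_{h+1}$ are
$O\big(C^{\delta N}\prod_{N/4\leq n<h}|\xi_n|^{-1}\big)$. For small $\delta$ this
is exponentially small, and by (\ref{middle}) so is $u_N$. Since $N\lambda$ is
bounded, (\ref{lower}) follows from (\ref{chambers}).

Near an integer $j\geq1$, let $\sigma_j\pm d$ be the two real zeros in the
variable $\nu$. By (\ref{scaling}),
\[
e^{-2N\kappa}X^{2\nu}P=R_N(\nu)\,[(\nu-\sigma_j)^2-d^2],
\]
where $R_N(\nu)\to2\pi j\,[(j-1)!]^2$ as $N\to\infty$ and $\nu\to j$. Taking
$\nu=\sigma_j$ in (\ref{lower}), we get $d=o(a^Ne^{-N\kappa}X^{\sigma_j})$. As
$\rho\leq9a^{2N}$, the two bands near $j$ lie in an exponentially short interval,
one on each side of $\sigma_j$.

To replace $X^\nu$ by $X^j$ on this interval, we locate it by the usual harmonic
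approximation. Choose phases with $a+b\zeta_0+c\eta_0=0$, and consider
${\cal D}=a+b\zeta_0e^{i\sqrt\phi\,y}+c\eta_0e^{\sqrt\phi\,\partial_y}$ on
$L^2(\mathbb R)$. This operator is a direct integral of matrices $D$, so the
spectrum of ${\cal D}^\dagger{\cal D}$ lies in the bands. On Schwartz functions,
${\cal D}^\dagger{\cal D}=\phi A^\dagger A+O(\phi^{3/2})$ with
$A=ib\zeta_0y+c\eta_0\partial_y$. For one of the two conjugate choices of the
phases, $[A,A^\dagger]=4\Delta$. Then $A^\dagger A$ has a Schwartz eigenfunction
with eigenvalue $4\Delta j$, and there is spectrum at $\nu=j+O(\phi^{1/2})$. Thus
$\sigma_j=j+O(N^{-1/2})$, and $X^\nu\sim X^j$ on both bands.

Solving $P=\rho$, we find for each fixed $j\geq1$, uniformly in $\vec k$,
\begin{equation}
E^2=4\Delta\phi\left\{\sigma_j\pm
\frac{X^j\,e^{-N\kappa}}{(j-1)!\,\sqrt{2\pi j}}
\Big[\sqrt{\rho(\vec k)}+o(a^N)\Big]\right\}.
\label{excited}
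\end{equation}
By (\ref{rho}), each excited Landau level is, to leading order, a copy of the two
bands of the hexagonal lattice without field, with hoppings proportional to
$a^N,b^N,c^N$. For $a=b=c=1$ one has $4\Delta=\sqrt3$, $X=3\sqrt3/\phi$ and
$\kappa=V/(2\pi)$. The width in $E^2$ of the central band, and that of each of the
two bands of the level $j\geq1$, are then
\begin{equation}
\delta E_0^2\sim\frac{9\sqrt3}{N}\,e^{-NV/\pi},\qquad
\delta E_j^2\sim\frac{3^{3(j+1)/2}\sqrt j}{(2\pi)^{j-1/2}\,j!}\,
N^{j-1}e^{-NV/(2\pi)}.
\end{equation}
These are the formulas conjectured in Ref.~\cite{hat}, where the constant
$10.149\ldots$ stands in place of $5V$.

In summary, the spectrum of the Hofstadter problem on the hexagonal lattice is
determined at every momentum by one polynomial, whose roots satisfy a complete set
of algebraic Bethe-Ansatz equations. The recurrence for its coefficients gives the
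Dirac velocity at every rational flux, the arithmetic law for the central band,
and the tunnelling widths of the relativistic Landau levels. We have identified
this polynomial with the Bloch function only at the Dirac points. The excited
levels for $a\neq b$, and the conjectures of Ref.~\cite{hat} on the top of the
spectrum and on the corrections in $1/N$, are not covered by our analysis.

\end{document}
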